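\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\dot{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Var}{\operatorname{Var}}
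\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Feynman-Kac formula and intermittency for the stochastic heat equation with rough time noise\\ in the full subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
We construct the renormalized solution to the stochastic heat equation on $\R^d$ for subcritical Gaussian noises that are fractional in time with any Hurst parameter $H\in(0,1/2)$. The only further assumption is a spectral condition, which is necessary and sufficient for the standard fractional noises. We represent the solution by a Feynman-Kac formula over a self-interacting path measure and show that all its moments are finite. For self-similar noises we determine their order of growth.
\end{minipage}
\end{center}

\section{Introduction}

Much of what is known about intermittency for time-correlated noises comes from the Feynman-Kac formula, which turns moments of the solution into exponential moments of Brownian functionals. As the noise gets rougher these functionals diverge, eventually even after their means are subtracted. This happens well before the equation becomes critical under scaling. The purpose of this paper is to treat the remaining range when the noise is rough in time. The equation is
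\begin{align}\label{E:SHE}
\begin{cases}
\dfrac{\partial}{\partial t}u(t,x)=\dfrac12\Delta u(t,x)+u(t,x)\dfrac{\partial}{\partial t}W(t,x),& t>0,\ x\in\R^d,\\[0.5em]
u(0,x)=u_0(x),
\end{cases}
\end{align}
with the ordinary (Stratonovich) product and a bounded continuous $u_0$. The noise is centered Gaussian and, for some $H\in(0,1/2)$,
\begin{gather*}
\E[W(t,x)W(s,y)]=\tfrac12\left(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\right)Q(x,y),\\
Q(x,y)=\int(e^{i\xi\cdot x}-\chi)(e^{-i\xi\cdot y}-\chi)\,\mu(\ud\xi).
\end{gather*}
Here $\mu$ is a symmetric Radon measure on $\R^d\setminus\{0\}$, and two cases are allowed. If $\chi=0$, we require $\mu(|\xi|<1)<\infty$; then $W$ is stationary in $x$ and may be a distribution. If $\chi=1$, we require $\mu(|\xi|\ge1)<\infty$; then $W$ has stationary increments in $x$. For $K=1,2,4,\dots$, put $\cA_K=\{K\le|\xi|<2K\}$ and
\[
D(K)=K^{2-8H}\int_{\cA_K}\int_{\cA_K}\frac{\mu(\ud\xi)\mu(\ud\xi')}{1+|\xi-\xi'|^2}.
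\]
Our hypotheses are the following.
\begin{enumerate}
\item[\bf(H1)] For some $a\in(0,2H)$ and $b\in(0,1)$,
\begin{align}\label{E:H1}\tag{H1}
\int_{|\xi|<1}|\xi|^{2b}\mu(\ud\xi)+\int_{|\xi|\ge1}|\xi|^{-2a}\mu(\ud\xi)<\infty.
\end{align}
\item[\bf(H2)] For some $\delta>0$ and $C>0$,
\begin{align}\label{E:H2}\tag{H2}
D(K)\le CK^{-\delta},\qquad K=1,2,4,\dots.
\end{align}
\end{enumerate}
The first integral in \eqref{E:H1} makes the noise grow sublinearly in space. The second expresses subcriticality: $\partial_tW$ has parabolic regularity greater than $-2$.

Let $\rho$ and $\varrho$ be smooth, even, compactly supported probability densities on $\R$ and $\R^d$. For $\ep=(\ep_0,\ep_1)\in(0,1]^2$, let $\W^\ep$ be $\partial_tW$ mollified by $\rho$ at scale $\ep_0$ in time and by $\varrho$ at scale $\ep_1$ in space. The equation with potential $\W^\ep-c_\ep$ is solved by
\begin{align}\label{E:ueps}
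u_\ep(t,x)=e^{-c_\ep t}\,\E^B\left[u_0(x+B_t)\exp\int_0^t\W^\ep(t-s,x+B_s)\ud s\right],
\end{align}
where $B$ is a Brownian motion. We prove three results.

First, under \eqref{E:H1} and \eqref{E:H2} there are constants $c_\ep$ such that $u_\ep(t,x)$ converges in every $L^q(\Omega)$, $q<\infty$, for all $t>0$ and $x\in\R^d$ (Theorem \ref{T:FK}). The limit does not depend on the mollifiers, and it has the representation
\begin{align}\label{E:FK}
u(t,x)=z(t)\lim_{\ep\to0}\int u_0(x+B_t)\exp\left(\int_0^t\W^\ep(t-s,x+B_s)\ud s-S_t^\ep(B)\right)\bP_t(\ud B).
\end{align}
Here $z(t)$ is deterministic, and $S^\ep_t(B)$ is half the variance of the high-frequency part of the integral in the exponent. The measure $\bP_t$ is the law of a self-interacting path, constructed in Theorem \ref{T:Path}.

Second, \eqref{E:H2} is essentially necessary. If \eqref{E:H1} holds and $\sum_KD(K)=\infty$, then no choice of $c_\ep$ gives a nonzero limit in this sense (Theorem \ref{T:Nec}).

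Third, suppose that $\mu\ne0$ satisfies \eqref{E:H2} and is homogeneous:
\begin{align}\label{E:H3}\tag{H3}
\mu(rA)=r^{-2\alpha}\mu(A)\quad\text{for all $r>0$ and Borel $A$, where }\alpha\in(-2H,0)\cup(0,1).
\end{align}
This implies \eqref{E:H1}. Put $\gamma=2H+\alpha$. If $\inf u_0>0$, then for all large $k$ and all $t\ge1$,
\begin{align}\label{E:Mom}
\exp\left(\underline C\,k\,\Lambda(kt^\gamma)\right)\le\E\left[u(t,x)^k\right]\le\exp\left(\overline C\,k\,\Lambda(kt^\gamma)\right)
\end{align}
(Theorems \ref{T:Up} and \ref{T:Low}), where
\[
\Lambda(\lambda)=\begin{cases}\lambda^{1/\gamma},&H+\alpha<1/2,\\ (\lambda\log\lambda)^{1/\gamma},&H+\alpha=1/2,\\ \lambda^{1/(1-\alpha)},&H+\alpha>1/2.\end{cases}
\]

\begin{remark}\label{R:Ex}
For the standard noises, subcriticality means $\gamma>0$, and within this range the first two results leave no gap (Lemma \ref{L:Ex}).

(a) Let $Q(x,y)=\frac12(|x|^{2\alpha}+|y|^{2\alpha}-|x-y|^{2\alpha})$. If $d\ge2$, the solution exists for \emph{all} $H\in(0,1/2)$ and $\alpha\in(0,1)$. If $d=1$, it exists if and only if $2H+\alpha>1/4$.

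(b) Let $\mu(\ud\xi)=|\xi|^{-d-2\alpha}\ud\xi$ with $-2H<\alpha<0$. This includes Riesz kernels and, for $H>1/4$, white noise on the line. The solution always exists if $d\ge2$. If $d=1$, it exists if and only if $2H+\alpha>1/4$.

(c) Let the potential be the mixed derivative of a fractional Brownian sheet with parameters $(H,H_1,\dots,H_d)$, and suppose that $\gamma=2H+\sum_jH_j-d>0$. The solution exists if and only if $2H+\min_jH_j>5/4$.
\end{remark}

\medskip
The Feynman-Kac formula for rough time noise goes back to Hu, Lu and Nualart \cite{HLN}, who assumed $H>1/4$. Chen, Hu, Kalbasi and Nualart \cite{CHKN} proved it whenever $2H+\alpha>1$, where $\alpha$ is the spatial H\"older exponent. They need neither translation invariance nor a counterterm, and for the noise in (a) with $d=1$ they obtained \eqref{E:Mom} in that range.

For fractional sheets with $\gamma\le1$, Deya \cite{D16,D17} used regularity structures in dimension one, down to $\gamma>1/2$. Chen, Deya, Ouyang and Tindel constructed the solution on $\R^d$ for $\gamma>2/3$ \cite{CDOT1}, and proved under further conditions that its moments are finite \cite{CDOT2}. Recently Deya \cite{D26} obtained convergence with all moments for $\gamma>1/2$, when $d=1$, $H>1/2$ and $H_1\ge1/2$. The moment bounds in \cite{CDOT2,D26} rest on centering $S_t^\ep$ under Wiener measure, as in Varadhan \cite{V}. By power counting, time scale $\tau$ contributes $\tau^{2\gamma-1}$ to the variance of $S^\ep_t$, so $\gamma=1/2$ is the natural limit of that method.

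The general theory of subcritical equations \cite{Ha,CH,HS} gives local solutions, but not their moments. Its hypotheses are also not designed for covariances that are singular along the whole hyperplane $t=s$. The Skorohod equation with $H<1/2$ was studied by X.~Chen \cite{XC}; it is a different equation, in which the self-interaction is absent. For $H\ge1/2$ and $d=1$, the thresholds $1/4$ and $5/4$ are familiar from \cite{HHLNT,Ho} and \cite{ZCH,LHW}.

It is instructive to compare \eqref{E:Mom} with the bounds of Hu, Huang, Nualart and Tindel \cite{HHNT} for Riesz kernels and $H>1/2$. There the logarithm of the $k$-th moment has order $k(kt^\gamma)^{1/(1+\alpha)}$. For $H<1/2$ we find the larger order $k^{1+1/\gamma}t$. The two expressions agree at $H=1/2$.

Our proof uses no diagrammatic expansion. We construct $\bP_t$ by gluing independent short paths, in the spirit of the constructions of the three-dimensional polymer measure by Westwater \cite{We} and Bolthausen \cite{Bo}. Related precedents are Kupiainen's renormalization group for stochastic PDEs \cite{Ku} and Lampart's treatment of all subcritical polaron Hamiltonians \cite{La}. The main new ingredient is a norm on path measures in which gluing $L$ pieces costs only a factor $\log L$, while subcriticality gains a power of $L$.

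\medskip
We write $P[F]=\int F\ud P$ for path measures, and $\|F\|_{\psi_r}=\inf\{c:P[\exp(|F/c|^r)]\le2\}$ for $r\ge1$. A change of measure whose density is bounded in $L^2$ increases these norms by at most a constant factor. Constants $c,C$ may change from line to line, and they do not depend on $\ep$ unless indicated. We put $\nabla_hf(s)=f(s+h)-f(s)$ and
\[
\|f\|_\cH^2=H(1-2H)\int_0^\infty h^{2H-2}\|\nabla_hf\|^2_{L^2(\R)}\ud h,
\]
which is the variance of the fractional Wiener integral of $f$.

Section \ref{S:Path} constructs $\bP_t$. Section \ref{S:Up} proves \eqref{E:FK} and the upper bound in \eqref{E:Mom}. Section \ref{S:Low} contains the lower bound and the necessity result. Two deterministic lemmas are left to the Appendix.

\section{The self-interacting path measure}\label{S:Path}

Only \eqref{E:H1} is assumed in this section. Put $\vartheta=2H-a$, and fix $\sigma$ and conjugate exponents $p,p'$ with
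\[
a<\sigma<2/p'<2H.
\]
Then $1<p<2$. Increasing $b<1$, we may assume that $\sigma b\ge a$ and $b>1-2H$.

Let $\mu^\sharp$ and $\mu^\flat$ be the restrictions of $\mu$ to $|\xi|\ge1$ and $|\xi|<1$. With $\hat\varrho_\ep=\hat\varrho(\ep_1\xi)$, split the spectral kernel of $\W^\ep$ as
\[
\hat\varrho_\ep e^{i\xi\cdot x}-\chi=1_{|\xi|\ge1}\hat\varrho_\ep e^{i\xi\cdot x}+1_{|\xi|<1}\hat\varrho_\ep(e^{i\xi\cdot x}-1)+(1_{|\xi|<1}\hat\varrho_\ep-\chi).
\]
Accordingly, for a continuous path $\phi$,
\begin{align}\label{E:Split}
\int_0^t\W^\ep(t-s,\phi_s)\ud s=I^\sharp_\ep(\phi)+I_\ep^\flat(\phi)+\zeta_\ep(t).
\end{align}
The fields $I^\sharp_\ep$ and $I^\flat_\ep$ are independent. The Gaussian variable $\zeta_\ep(t)$ does not depend on $\phi$, has variance at most $Ct^{2H}$, and converges in $L^2(\Omega)$.

For two approximations $\ep,\ep'$, possibly with different mollifiers, define the \emph{mutual energy}
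\[
M(\phi,\psi)=\E\big[I^\sharp_\ep(\phi)I^\sharp_{\ep'}(\psi)\big]=\int_0^t\int_0^t\Gamma(s-r)\int e^{i\xi\cdot(\phi_s-\psi_r)}\nu(\ud\xi)\,\ud s\ud r.
\]
Here $\nu=\hat\varrho_\ep\hat\varrho'_{\ep'}\mu^\sharp$ is a finite signed measure with $|\nu|\le\mu^\sharp$, and $\Gamma$ is the distribution $\frac12(|\cdot|^{2H})''$ convolved with both time mollifiers. The function $\Gamma$ is smooth and even, has integral zero, and satisfies
\begin{align}\label{E:Gamma}
|\Gamma^{(j)}(h)|\le C|h|^{2H-2-j},\qquad j=0,1,2.
\end{align}
For $h\ne0$ these derivatives converge as $\ep,\ep'\to0$. For bounded, compactly supported $f,g$,
\begin{align}\label{E:Diff}
\iint\Gamma(s-r)f(s)\bar g(r)\ud s\ud r=-\int_0^\infty\Gamma(h)\int_\R\nabla_hf(s)\nabla_h\bar g(s)\ud s\,\ud h.
\end{align}
When the two approximations coincide, this equals $\langle\rho_{\ep_0}*f,\rho_{\ep_0}*g\rangle_\cH$.

Let $\bW_t$ be Wiener measure on paths over $[0,t]$ starting at $0$. Set
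\[
S_t^\ep(B)=\tfrac12\Var I_\ep^\sharp(B),\qquad \cZ_t^\ep=\bW_t\big[e^{S^\ep_t}\big],\qquad \bP^\ep_t=\frac{e^{S_t^\ep}}{\cZ_t^\ep}\bW_t,\qquad c_\ep=\log\cZ_1^\ep .
\]
The symbol $\otimes$ between measures on consecutive intervals means concatenation of independent increments. For a partition $\pi$ of $[0,t]$ into intervals, called cells, let $\bP^\ep_\pi=\bigotimes_{I\in\pi}\bP^\ep_{|I|}$. Let $M_{I,J}$ be the part of $M$ with $(s,r)\in I\times J$. Taking $\ep'=\ep$, we have
\begin{align}\label{E:Glue}
\bP_t^\ep=\frac{e^{X_\pi}}{\bP_\pi^\ep[e^{X_\pi}]}\bP_\pi^\ep,\qquad\text{where }X_\pi(B)=\sum_{I<J}M_{I,J}(B,B).
\end{align}

This section proves the following three statements.

\begin{theorem}\label{T:Path}
For every $t>0$, as $\ep\to0$, the measures $\bP_t^\ep$ converge weakly to a probability measure $\bP_t$, and $e^{-c_\ep t}\cZ_t^\ep$ converges to some $z(t)\in(0,\infty)$. The limits do not depend on the mollifiers, and $\log z$ is bounded on $(0,1]$.
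\end{theorem}

\begin{proposition}\label{P:Short}
There is $t_0\in(0,1]$ such that for $t\le t_0$, $\xi\in\R^d$ and bounded $f$, under $\bP_t^\ep$,
\begin{gather}
\left|\bP_t^\ep\big[e^{i\xi\cdot B_t}\big]-e^{-t|\xi|^2/2}\right|\le Ct^\vartheta,\qquad \|B_t\|_{\psi_2}\le C\sqrt t,\label{E:CF}\\
\left\|\int_0^tf(s)e^{i\xi\cdot B_s}\ud s\right\|_{\psi_2}\le Ct^{1/p'}\|f\|_{L^p}(1+\sqrt t|\xi|)^{-\sigma}.\label{E:Osc}
\end{gather}
\end{proposition}

\begin{proposition}\label{P:QI}
Fix $T>0$. Let $\pi$ be a partition of $[0,t]$, $t\le T$, and put $w=\sum_{I\in\pi}|I|^\vartheta$ and $R=\ud\bP^\ep_t/\ud\bP^\ep_\pi$. Then for every $q<\infty$,
\[
\|R^{\pm1}\|_{L^q(\bP^\ep_\pi)}\le e^{C_q(1+w)}.
\]
If $t\le t_0$ and $w\le1$, then $\|R-1\|_{L^2(\bP_\pi^\ep)}\le Cw$. Moreover, $\|B_s-B_r\|_{\psi_2}\le C|s-r|^{1/2}$ under $\bP^\ep_t$.
\end{proposition}

We may decrease $t_0$ whenever convenient. We now introduce the norm on which the proofs rest. A \emph{potential} on an interval $I$ is a finite sum $V(s,x)=\sum_\xi f_\xi(s)e^{i\xi\cdot x}$ with bounded measurable complex $f_\xi$. Its scale-invariant size is
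\[
\|V\|_I=|I|^{1/p'}\Big\|\sum_\xi|f_\xi|\,(1+|I|^{1/2}|\xi|)^{-\sigma}\Big\|_{L^p(I)}.
\]
Identify absolutely convergent sums $g(x)=\sum_\xi g_\xi e^{i\xi\cdot x}$ with elements of $\ell^1(\R^d)$. All operator norms are taken on this space, so they are monotone in the absolute values of the matrix entries. For a signed measure $P$ with bounded density with respect to $\bW_t$, and for $\theta\in\R^d$, define
\begin{gather*}
\Phi_P(V,\theta)g(x)=P\left[\exp\left(\int_0^tV(s,x+B_s)\ud s+\theta\cdot B_t\right)g(x+B_t)\right],\\
\tn{P}=\sup_{V,\theta}e^{-\|V\|^2-t|\theta|^2}\|\Phi_P(V,\theta)\|,\qquad
\tn{P}_*=\sup_{V,\theta}e^{-\|V\|^2/4-t|\theta|^2}\|\Phi_P(V,\theta)\|,
\end{gather*}
where $\|V\|=\|V\|_{[0,t]}$. Lemma \ref{L:Heat} and scaling give $\tn{\bW_t}\le\tn{\bW_t}_*\le C$.

Let $L\ge2$ be an integer with $L^{\sigma-2/p'}\le1/8$, and cut $[0,t]$ into $L$ equal cells $I_i$. Since $p<2$,
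\begin{align}\label{E:Restr}
\sum_i\|V\|_{I_i}^2\le\Big(\sum_i\|V\|^p_{I_i}\Big)^{2/p}\le L^{\sigma-2/p'}\|V\|^2\le\tfrac18\|V\|^2.
\end{align}
Concatenation of measures corresponds to multiplication of the operators $\Phi$. Hence
\begin{align}\label{E:Sub}
\tn{P_1\otimes\dots\otimes P_L}_*\le\prod_i\tn{P_i}.
\end{align}

\begin{lemma}\label{L:Concat}
Let $P,P'$ be probability measures as above on paths over $[0,\tau]$, both invariant under $B\mapsto-B$. Suppose that $\eta=\max(\tn{P-\bW_\tau},\tn{P'-\bW_\tau})\le1$. Then, with $C_1$ independent of $L$,
\[
\tn{P^{\otimes L}-P'^{\otimes L}}_*\le(C_1\log L+C_L\eta)\tn{P-P'}.
\]
\end{lemma}

\begin{proof}
By scaling, take $\tau=1/L$. Write the difference as a telescoping sum. By \eqref{E:Sub}, replacing every factor other than $P-P'$ by $\bW_\tau$ costs at most $C_L\eta\tn{P-P'}$.

Let $R(V)=\Phi_{P-P'}(V,\theta)/\tn{P-P'}$, and let $V_i$ be the restriction of $V$ to $I_i$. We use the notation $U,v,\sm,g_i^\pm$ of Lemma \ref{L:Heat}. It remains to show that
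\begin{align}\label{E:Lin}
e^{(1-\tau)|\theta|^2/2}\sum_{i=1}^L\big\|U(0,(i-1)\tau)R(V_i)U(i\tau,1)\big\|\le C(\log L)\,e^{\|V\|^2/4+|\theta|^2}.
\end{align}
Decompose $R(V)=R_0+R_1(V)+R_2(V)$ into its constant term, its linear term and the remainder. Cauchy's estimates for the entire function $z\mapsto R(zV)$ give
\[
\|R_1(V_i)\|\le C\|V\|_{I_i}e^{\tau|\theta|^2},\qquad \|R_2(V_i)\|\le C\|V\|_{I_i}^2e^{\|V\|_{I_i}^2+\tau|\theta|^2}.
\]
We estimate the contributions of the three terms to the sum in \eqref{E:Lin}.

The operator $R_0$ multiplies the frequency $\xi$ by $r(\xi-i\theta)$, where $r$ is entire and even, $r(0)=0$, and $|r(z)|\le e^{\tau|\operatorname{Im}z|^2}$. The Schwarz lemma on complex lines yields
\[
|r(\xi-i\theta)|\le C\min\big(1,\tau|\xi|^2+\tau|\theta|^2\big)e^{\tau|\theta|^2}\le C\tau\,\sm(\xi)^2(1+|\theta|^2)e^{\tau|\theta|^2}.
\]
Thus $R_0$ contributes at most $C(1+|\theta|^2)e^{\tau|\theta|^2}\,\tau\sum_ig_i^-g_i^+$.

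The entry $(\xi',\xi)$ of $R_1(V)$ depends only on $f_{\xi'-\xi}$, and it does so linearly. Let $\widetilde V$ have coefficients $\sm(\xi)^{-\sigma}f_\xi$. Since $\sm(\xi'-\xi)^\sigma\le\sm(\xi')^\sigma+\sm(\xi)^\sigma$, we can write
\[
R_1(V_i)=\sm^\sigma R'+R''\sm^\sigma,\qquad \|R'\|,\|R''\|\le\|R_1(\widetilde V_i)\|\le C\tau^{1/p'}\|v\|_{L^p(I_i)}e^{\tau|\theta|^2}.
\]
The last inequality uses $\sm(\xi)(1+\sqrt\tau|\xi|)\ge1+|\xi|$. We have $\|\sm^\sigma U\|\le\|\sm U\|^\sigma\|U\|^{1-\sigma}$, and likewise for $U\sm^\sigma$. By H\"older's inequality and $\sigma p'<2$, the contribution of $R_1$ is at most
\[
Ce^{C\|V\|^p+\tau|\theta|^2}\|V\|\Big(\tau\sum_i(g_i^-+g_i^+)^2\Big)^{\sigma/2}.
\]

By \eqref{E:Restr}, $R_2$ contributes at most $C\|V\|^2e^{C\|V\|^p+\|V\|^2/8+\tau|\theta|^2}$. Now \eqref{E:Lin} follows from Lemma \ref{L:Heat}, because $p<2$ and $\tau\le1/2$.
\end{proof}

Call $X$ a \emph{quadratic functional} if, for some signed or complex $\sigma$-finite measure $\lambda$,
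\[
X(B)=\int\left(\int_0^tV_\omega(s,B_s)\ud s\right)\left(\int_0^tV'_\omega(s,B_s)\ud s\right)\lambda(\ud\omega),
\]
where $V_\omega=f_\omega(s)e^{i\xi_\omega\cdot x}$, $V'_\omega=f'_\omega(s)e^{-i\xi_\omega\cdot x}$ and $\int\|f_\omega\|_{L^1}\|f'_\omega\|_{L^1}\ud|\lambda|<\infty$. Such an $X$ is bounded and translation invariant. Let $[X]$ be the infimum of $\int\|V_\omega\|\|V'_\omega\|\ud|\lambda|$ over all representations.

\begin{lemma}\label{L:Tilt}
There are absolute constants $c,C>0$ such that, if $[X],[X']\le c$, then
\[
\tn{(e^X-e^{X'})P}\le C[X-X']\,\tn{P}_*.
\]
\end{lemma}

\begin{proof}
Let $\|V_1\|=\dots=\|V_{2n}\|=1$. Inserting $\prod_j\int_0^tV_j(s,x+B_s)\ud s$ into $\Phi_P(V,\theta)$ amounts to applying $\partial_{z_1}\cdots\partial_{z_{2n}}$ to $\Phi_P(V+\sum_jz_jV_j,\theta)$ at $z=0$. By Cauchy's estimate on $|z_j|=(2n)^{-1/2}$, the result has norm at most
\[
(2n)^ne^{(\|V\|+\sqrt{2n})^2/4+t|\theta|^2}\tn{P}_*\le C^nn!\,e^{\|V\|^2+t|\theta|^2}\tn{P}_*.
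\]
Integration gives $\tn{X_1\cdots X_nP}\le C^nn!\,[X_1]\cdots[X_n]\tn{P}_*$. Expand the exponentials and use $X^n-X'^n=\sum_{j<n}X^j(X-X')X'^{\,n-1-j}$.
\end{proof}

Let $F_I^+(u,\xi;\phi)$ and $F_I^-(u,\xi;\phi)$ be the integrals of $e^{i\xi\cdot\phi_s}$ over the last and the first $u\wedge|I|$ time units of $I$, respectively. If $I$ lies to the left of $J$ at distance $\ell\ge0$, Fubini's theorem gives
\begin{align}\label{E:Cross}
M_{I,J}(\phi,\psi)=\int\nu(\ud\xi)\int_0^\infty\!\!\int_0^\infty\Gamma''(\ell+u+v)F_I^+(u,\xi;\phi)\overline{F_J^-(v,\xi;\psi)}\,\ud u\ud v.
\end{align}

\begin{proof}[Proof of Proposition \ref{P:Short}]
We show that for $t\le t_0$,
\begin{align}\label{E:RG}
\tn{\bP_t^\ep-\bW_t}\le At^\vartheta\qquad\text{and}\qquad\lim_{\ep,\ep'\to0}\tn{\bP_t^\ep-\bP_t^{\ep'}}=0.
\end{align}
The first bound with $V=0$ implies \eqref{E:CF}. Taking $\theta=0$ and letting $V$ be a real multiple of the real or imaginary part of $f(s)e^{i\xi\cdot x}$ gives \eqref{E:Osc}.

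Fix $L$ so large that also $G:=2(C_1\log L+1)\le L^\vartheta/2$. Let $X,X'$ be the functionals in \eqref{E:Glue} for $\ep,\ep'$ and the partition of $[0,t]$ into $L$ equal cells. By \eqref{E:Gamma} and \eqref{E:Cross},
\[
[X]\le C_Lt^{2/p'}\int\frac{\mu^\sharp(\ud\xi)}{(1+\sqrt t|\xi|)^{2\sigma}}\int_0^\infty\!\!\int_0^\infty\frac{(u\wedge t)^{1/p}(v\wedge t)^{1/p}}{(u+v)^{4-2H}}\ud u\ud v\le C_Lt^{\vartheta}.
\]
Indeed, the first integral is at most $Ct^{-a}$, and the second equals $Ct^{2H-2/p'}$ because $2/p'<2H<1$. By dominated convergence, $[X-X']\to0$ as $\ep,\ep'\to0$.

Let $P=(\bP^\ep_{t/L})^{\otimes L}$ and $P'=(\bP^{\ep'}_{t/L})^{\otimes L}$, and suppose that their factors are within a small distance $\eta_L$ of $\bW_{t/L}$. By \eqref{E:Sub} and Lemma \ref{L:Tilt}, for small $t$,
\[
\tn{(e^XP-e^{X'}P')-(P-P')}\le C_Lt^\vartheta\tn{P-P'}_*+C_L[X-X'].
\]
The total masses of $e^XP$ and $e^{X'}P'$ are $1+O_L(t^\vartheta)$, and their difference obeys the same bound. Normalize and apply Lemma \ref{L:Concat}. If $\eta_L$ and $t$ are small enough, depending on $L$, we obtain
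\begin{align}\label{E:Rec}
\tn{\bP_t^\ep-\bP_t^{\ep'}}\le G\,\tn{\bP_{t/L}^\ep-\bP_{t/L}^{\ep'}}+C_L[X-X'].
\end{align}
The same argument with Wiener measure in place of $\bP^{\ep'}$ and $X'=0$ gives
\[
\tn{\bP_t^\ep-\bW_t}\le G\,\tn{\bP_{t/L}^\ep-\bW_{t/L}}+C'_Lt^\vartheta.
\]

Take $A=2C'_L$, and take $t_0$ so small that these estimates apply and $At_0^\vartheta\le\eta_L$. Then the first bound in \eqref{E:RG} passes from $t/L$ to $t\le t_0$. To start the induction, fix $\ep$. The function $\Gamma$ is the Fourier transform of a finite measure and $\nu$ is finite, so $[S_t^\ep]\le C_\ep t^2$. By Lemma \ref{L:Tilt}, the bound holds for all sufficiently small $t$, and hence for all $t\le t_0$.

Finally, $n$ iterations of \eqref{E:Rec} give $\limsup\tn{\bP_t^\ep-\bP_t^{\ep'}}\le2AG^n(tL^{-n})^\vartheta\le2^{1-n}A$. This proves \eqref{E:RG}.
\end{proof}

\begin{lemma}\label{L:Y}
Define a functional of the increments of $\phi$ on $I$ by
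\[
Y_I(\phi)=\sum_\pm\int_0^\infty\frac{u^{2H-2}}{u\wedge|I|}\int|F_I^\pm(u,\xi;\phi)|^2\mu^\sharp(\ud\xi)\,\ud u.
\]
For every partition, $\sum_{I\ne J}|M_{I,J}(\phi,\psi)|\le C\sum_I(Y_I(\phi)+Y_I(\psi))$. If $|I|\le t_0$, then $\|Y_I\|_{\psi_{1/b}}\le C|I|^\vartheta$ under $\bP^\ep_{|I|}$.
\end{lemma}

\begin{proof}
In \eqref{E:Cross}, use
\[
|F_I^+||F_J^-|\le\frac{v\wedge|J|}{u\wedge|I|}|F_I^+|^2+\frac{u\wedge|I|}{v\wedge|J|}|F_J^-|^2.
\]
For fixed $I$, sum over the cells $J$ on one side of $I$, at distances $\ell_J$. Then
\[
\sum_J\int_0^\infty(\ell_J+u+v)^{2H-4}(v\wedge|J|)\ud v=C\sum_J\int_0^{|J|}(\ell_J+u+r)^{2H-3}\ud r\le Cu^{2H-2},
\]
which gives the first assertion. Next, $|F^\pm_I|\le(u\wedge|I|)^{1/p}|I|^{1/p'}$. Write $|F|^2=|F|^{2-2b}|F|^{2b}$, and use \eqref{E:Osc} and $\sigma b\ge a$ to get
\[
\big\||F_I^\pm(u,\xi;B)|^2\big\|_{\psi_{1/b}}\le C(u\wedge|I|)^{2/p}|I|^{2/p'-a}|\xi|^{-2a}.
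\]
Integration in $\xi$ and $u$ gives the second assertion, since $2/p'<2H<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:QI}]
Suppose first that all cells have length at most $t_0$. Then $|X_\pi|\le C\sum_IY_I$, and the $Y_I$ are independent under $\bP_\pi^\ep$. Since $b<1$, Lemma \ref{L:Y} gives $\bP_\pi^\ep[e^{q|X_\pi|}]\le e^{C_qw}$ and $\|X_\pi\|_{L^4}\le Cw$. Both bounds on $R$ follow from \eqref{E:Glue}.

In general, refine $\pi$ to such a partition $\pi'$ by adding at most $T/t_0$ points. The densities of $\bP^\ep_t$ and $\bP^\ep_\pi$ with respect to $\bP^\ep_{\pi'}$ are normalized exponentials of functionals bounded by $C\sum_{I\in\pi'}Y_I$, so H\"older's inequality applies. For the last assertion, cut at $r$ and $s$, and at the multiples of $t_0$, and use \eqref{E:CF}.
\end{proof}

Suppose that probability measures $P_\ep$ converge weakly. Call real functionals $F_\ep$ \emph{approximable} if for each $\eta>0$ there is a bounded continuous $F$ with $\limsup P_\ep[|F_\ep-F|]\le\eta$. If in addition $\sup_\ep P_\ep[e^{2|F_\ep|}]<\infty$, then
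\begin{align}\label{E:Approx}
P_\ep\big[g\,e^{F_\ep}\big]\ \text{ converges for every bounded continuous }g.
\end{align}
To see this, replace $e^y$ by the bounded Lipschitz function $e^{y\wedge n}$ and then let $n\to\infty$.

\begin{proof}[Proof of Theorem \ref{T:Path}]
Proposition \ref{P:QI} gives tightness. For $t\le t_0$, by \eqref{E:RG}, the expectations of the functionals $\exp\int_0^tV(s,B_s)\ud s$ converge. These span a self-conjugate algebra of bounded continuous functions which contains the constants and separates paths. Hence $\bP_t^\ep$ converges.

Now let $t$ be arbitrary and let $\pi$ have cells of length at most $t_0$. Restricting \eqref{E:Cross} to $|\xi|\le n$ and $u,v\in[1/n,n]$ gives a bounded continuous functional that converges uniformly as $\ep\to0$. By \eqref{E:Osc}, the remainder tends to zero in $L^1(\bP_\pi^\ep)$ as $n\to\infty$, uniformly in $\ep$. So $X_\pi$ is approximable, and $\bP^\ep_t$ converges by \eqref{E:Glue} and \eqref{E:Approx}.

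Put $f_\ep(t)=\log\cZ_t^\ep-c_\ep t$. We have just seen that $f_\ep(t)-\sum_{I\in\pi}f_\ep(|I|)=\log\bP^\ep_\pi[e^{X_\pi}]$ converges. By refinement this holds for every partition, and $|f_\ep(s+t)-f_\ep(s)-f_\ep(t)|\le C$ for $s+t\le1$.

Let $s$ maximize $|f_\ep|$ on $[0,1]$, and put $r=s\wedge(1-s)$. Since $f_\ep(1)=0$, we have $|f_\ep(r)|\ge|f_\ep(s)|-C$, and so $|f_\ep(2r)|\ge2|f_\ep(s)|-3C$. Thus $|f_\ep|\le3C$ on $[0,1]$.

Finally, let $g=f_\ep-f_{\ep'}$, and let $r$ be the fractional part of $nt$. Then $ng(t)=g(r)+o(1)$ as $\ep,\ep'\to0$. Hence $\limsup|g(t)|\le6C/n$ for every $n$, and $f_\ep(t)$ converges. Different mollifiers were allowed for $\ep$ and $\ep'$ throughout, so the limits do not depend on them.
\end{proof}

\section{Feynman-Kac formula and upper bound of moments}\label{S:Up}

In this section we assume \eqref{E:H1} and \eqref{E:H2}.

\subsection{Convergence of the approximations}

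\begin{theorem}\label{T:FK}
Let $c_\ep=\log\cZ_1^\ep$. For all $t>0$, $x\in\R^d$ and $q<\infty$, the variables $u_\ep(t,x)$ converge in $L^q(\Omega)$ as $\ep\to0$. The limit $u(t,x)$ does not depend on the mollifiers, and \eqref{E:FK} holds in $L^q(\Omega)$. If $\inf u_0>0$, then $u(t,x)>0$ almost surely.
\end{theorem}

The main task is to bound the mutual energy. Fix $T>0$. Let $\bQ_t$ be the law of two independent paths $\phi,\psi$ with laws of the form $\bP_t^\ep$. Their two approximation parameters need not be related to each other or to those in $M$. Proposition \ref{P:QI} applies to $\bQ_t$ as well.

\begin{proposition}\label{P:Mut}
For every $q$, the expectation $\bQ_t[\exp(q|M(x+\phi,y+\psi)|)]$ is bounded uniformly in $t\le T$, in $x,y\in\R^d$ and in all approximation parameters. As these parameters tend to zero, $M(x+\phi,y+\psi)$ is approximable.
\end{proposition}

We need two lemmas on a single frequency shell. Fix $K$, and put $\ell=2K^{-2}$, $t_j=j\ell$ and $Z=\phi-\psi$. (Within these two lemmas, $t_{j-1}$ means $0$ when $j=1$.) Let $N\ell\le t\le T$. For $1\le j\le N$, let $F_j(\xi)$ be a measurable function of $\xi\in\cA_K$ and of the increments of $(\phi,\psi)$ on $[t_{j-1},t_j]$, with $\|F_j(\xi)\|_{\psi_1}\le1$ under $\bQ_\ell$.

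\begin{lemma}\label{L:Osc}
For $\eta>0$, $\xi\in\cA_K$ and an interval of integers $J\subset\{1,\dots,N\}$, under $\bQ_t$,
\[
\Big\|\sum_{j\in J}e^{i\xi\cdot Z_{t_{j-1}}}F_j(\xi)\Big\|_{\psi_1}\le C_\eta|J|^{1/2+\eta}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a large integer. Let $s_n$ be the supremum of the norm over all admissible $F_j$ when $J=\{1,\dots,L^n\}$ and $t=L^n\ell$. To estimate $s_{n+1}$, cut into $L$ cells of length $\tau=L^n\ell$. Under the product measure the sum is $\sum_{l=1}^Le^{i\xi\cdot Z_{(l-1)\tau}}G_l$, where $G_l$ depends only on the increments in cell $l$ and $\|G_l\|_{\psi_1}\le s_n$.

For $l\ge2$, condition the $l$-th term on the first $l-2$ cells. Its conditional mean has modulus at most $Cs_n|\bQ_\tau[e^{i\xi\cdot Z_\tau}]|$. After these means are subtracted, the terms of each parity are martingale differences with conditional $\psi_1$ norms at most $Cs_n$. By Bernstein's inequality, the sum has norm at most
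\[
C\big(\sqrt L+L|\bQ_\tau[e^{i\xi\cdot Z_\tau}]|\big)s_n.
\]

Suppose that $n\ge1$ and that $\tau$ is below a threshold depending on $L$. Then $|\bQ_\tau[e^{i\xi\cdot Z_\tau}]|\le e^{-L}+C\tau^\vartheta\le2L^{-1/2}$ by \eqref{E:CF}, and $L\tau^\vartheta\le1$. Proposition \ref{P:QI} gives $s_{n+1}\le C_2\sqrt L\,s_n$, with $C_2$ independent of $L$. There are at most $C_L$ other values of $n$, and for these $s_{n+1}\le C_Ls_n$. Choosing $L^\eta\ge C_2$, we get $s_n\le C_\eta L^{n(1/2+\eta)}$.

A general $J$ is a disjoint union of at most $L$ intervals of each length $L^n\le|J|$. For each of them, apply Proposition \ref{P:QI} with cuts at its ends, and add the bounds.
\end{proof}

\begin{lemma}\label{L:Shell}
For $z\in\R^d$, put
\[
A_j=\sum_{l\le j}\int_{\cA_K}e^{i\xi\cdot(z+Z_{t_{l-1}})}F_l(\xi)\nu(\ud\xi),\qquad \lambda_K=K^{4H-\delta/4}.
\]
Then $\|A_N\|_{\psi_1}\le C\lambda_K$ under $\bQ_t$, uniformly in $z$.
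\end{lemma}

\begin{proof}
Condition \eqref{E:H2} implies
\begin{align}\label{E:Mass}
\mu(\cA_K)\le CK^{4H-\delta/2}.
\end{align}
Hence $a_j:=\int_{\cA_K}|F_j|\ud\mu$ satisfies $\|a_j\|_{\psi_1}\le C\lambda_K$. Since $N\le TK^2$, we may assume that $K$ is large.

\paragraph{Step 1.} We claim that
\begin{align}\label{E:Max}
\bQ_t\Big(\max_{j\le N}|A_j|>\lambda_K\Big)\le CK^{-\delta/8}.
\end{align}
Let $\pi$ cut $[0,t]$ at the points $2^n\ell$, $n\ge0$. Then $\sum_{I\in\pi}|I|^\vartheta\le C$. Let $\tau$ be one of these points, and let $|y|\le4K$. By \eqref{E:CF}, each cell before $\tau$ with length in $[4|y|^{-2},t_0]$ contributes a factor of modulus at most $1/2$ to $\bQ_\pi[e^{iy\cdot Z_\tau}]$. There are at least $\log_2(\tau|y|^2)-C$ such cells. Therefore
\[
\big|\bQ_\pi[e^{iy\cdot Z_\tau}]\big|\le\frac{C}{1+\tau|y|^2}\le\frac{C}{\tau(1+|y|^2)}.
\]

Let $J$ be an interval of indices belonging to the cell that starts at $\tau$, and let $A(J)$ be the corresponding part of the sum. Under $\bQ_\pi$, the increments in this cell are independent of $Z_\tau$. Expand the square and use the last display, Lemma \ref{L:Osc} and \eqref{E:H2}:
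\[
\bQ_\pi\big[|A(J)|^2\big]\le C|J|^{1+2\eta}\tau^{-1}K^{8H-2}D(K)\le C\frac{|J|}{\tau K^2}K^{8H-\delta+4\eta}.
\]
Each $A_j$ is the sum of $A_1$ and at most $C\log K$ terms $A(J)$, where $J$ is a dyadic interval of integers within a cell. The lengths of all dyadic intervals in the cell at $\tau$ add up to at most $C\tau K^2\log K$, and there are at most $C\log K$ cells. Using \eqref{E:Mass} for $A_1$, we obtain
\[
\bQ_\pi\Big[\max_j|A_j|^2\Big]\le C(\log K)^3K^{8H-\delta+4\eta}.
\]
With $\eta=\delta/32$, the event in \eqref{E:Max} has $\bQ_\pi$-probability at most $CK^{-\delta/4}$. Proposition \ref{P:QI} and the Cauchy-Schwarz inequality give \eqref{E:Max}.

\paragraph{Step 2.} We adapt the stopping time argument behind the John-Nirenberg inequality, with Proposition \ref{P:QI} in place of the Markov property. Let $E(i,j)$ be the event that $j$ is the first index after $i$ with $|A_j-A_i|>\lambda_K$, and put
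\[
G(i,j)=1_{E(i,j)}\exp\big(c(1+a_j/\lambda_K)\big).
\]
Decomposing according to the successive exit times gives
\begin{align}\label{E:JN}
e^{c|A_N|/\lambda_K}\le e^c\sum_{n\ge0}\ \sum_{0=j_0<j_1<\dots<j_n\le N}\ \prod_{l=1}^nG(j_{l-1},j_l).
\end{align}

Fix $r>1$, and then take $c$ small depending on $r$. Fix $i$ and the value of $Z_{i\ell}$, and regard $G(i,j)$ as a function of the later increments. Proposition \ref{P:QI}, with one cut, and H\"older's inequality give
\[
\bQ_{(j-i)\ell}\big[G(i,j)^r\big]\le C\,\bQ_{t-i\ell}\big(E(i,j)\big)^{1/r}.
\]
For fixed $i$ these events are disjoint. By \eqref{E:Max}, uniformly in $Z_{i\ell}$,
\[
\sum_j\bQ_{(j-i)\ell}\big[G(i,j)^r\big]\le CN^{1-1/r}K^{-\delta/(8r)}=:\beta.
\]

For $\mathbf j=(j_1,\dots,j_n)$, let $\pi(\mathbf j)$ cut at $j_1\ell,\dots,j_n\ell$. By Proposition \ref{P:QI} and H\"older's inequality, the expectation of the $n$-th term of \eqref{E:JN} is at most
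\[
C^{n+1}N^{n(1-1/r)}\Big(\sum_{\mathbf j}\bQ_{\pi(\mathbf j)}\Big[\prod_lG(j_{l-1},j_l)^r\Big]\Big)^{1/r}\le C\big(CN^{1-1/r}\beta^{1/r}\big)^n.
\]
Here we integrated and summed over $j_n,j_{n-1},\dots,j_1$ in turn, using the independence of the cells. If $r$ is close to $1$, the last bracket is at most $CK^{-\delta/16}$, which is at most $1/2$ for large $K$. So the expectation of \eqref{E:JN} is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Mut}]
Put $f_\xi=e^{i\xi\cdot(x+\phi)}1_{[0,t]}$ and $g_\xi=e^{i\xi\cdot(y+\psi)}1_{[0,t]}$. By \eqref{E:Diff},
\[
M=-\sum_K\int_0^\infty\Gamma(h)M_{K,h}\,\ud h,\qquad M_{K,h}=\int_{\cA_K}\int_\R\nabla_hf_\xi\,\nabla_h\bar g_\xi\,\ud s\,\nu(\ud\xi).
\]
We claim that
\begin{align}\label{E:MKh}
\|M_{K,h}\|_{\psi_1}\le C\min(h,K^{-2})\lambda_K.
\end{align}

Suppose that $h\le K^{-2}$. Divide the $s$-axis into blocks of length $K^{-2}$. The blocks that are first halves of intervals $[(j-1)\ell,j\ell]\subset[0,t]$ contribute $hA_N$, with
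\[
F_j(\xi)=\frac1h\int_{(j-1)\ell}^{(j-1/2)\ell}e^{i\xi\cdot(Z_s-Z_{(j-1)\ell})}\big(e^{i\xi\cdot\nabla_h\phi_s}-1\big)\big(e^{-i\xi\cdot\nabla_h\psi_s}-1\big)\ud s.
\]
The integrand has $\psi_1$ norm at most $CK^2h$. Hence $\|F_j\|_{\psi_1}\le C$, and Lemma \ref{L:Shell} applies. The second halves are treated in the same way, after cutting both paths at time $K^{-2}$ by Proposition \ref{P:QI}. There remain a subset of $[0,t-h]$ of measure at most $CK^{-2}$, and a boundary set of measure at most $2h$ on which the integrand is bounded. They contribute at most $Ch\mu(\cA_K)$ in norm.

Suppose that $h>K^{-2}$. The inner integral in $M_{K,h}$ equals
\[
2\int f_\xi(s)\bar g_\xi(s)\ud s-\int f_\xi(s+h)\bar g_\xi(s)\ud s-\int f_\xi(s)\bar g_\xi(s+h)\ud s.
\]
The first term gives $2\ell A_N+O(\ell\mu(\cA_K))$, with $|F_j|\le1$. The second vanishes if $h\ge t$. Otherwise, cut $\phi$ at $h$ and $\psi$ at $t-h$, and condition on $\phi_h$ under the product measure. The term then has the same form as the first, on an interval of length $t-h$. The third term is symmetric. This proves \eqref{E:MKh}.

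Now
\[
\sum_K\lambda_K\int_0^\infty h^{2H-2}\min(h,K^{-2})\ud h=C\sum_KK^{-\delta/4}<\infty.
\]
The part of $M$ with $K\le n$ and $h\ge1/n$ is continuous, is bounded by a constant $C_n$, and converges uniformly. The $\psi_1$ norm of the remainder tends to zero as $n\to\infty$, uniformly in all parameters. Both assertions follow.
\end{proof}

The low frequencies are elementary. We have
\[
\Var I^\flat_\ep(\phi)\le\cN(\phi):=\int\|(e^{i\xi\cdot\phi}-1)1_{[0,t]}\|_\cH^2\,\mu^\flat(\ud\xi).
\]
Put $q^\flat(z)=\int|e^{i\xi\cdot z}-1|^2\mu^\flat(\ud\xi)$, which is at most $C\min(|z|^2,|z|^{2b})$. Then
\begin{align}\label{E:N}
\cN(\phi)\le C\int_0^t\!\!\int_0^t\frac{q^\flat(\phi_s-\phi_r)}{|s-r|^{2-2H}}\ud s\ud r+C\int_0^t\big(s^{2H-1}+(t-s)^{2H-1}\big)q^\flat(\phi_s)\ud s.
\end{align}
Since $b>1-2H$, Proposition \ref{P:QI} gives
\begin{align}\label{E:N2}
\|\cN(x+B)\|_{\psi_{1/b}}\le C_xt^{2H}\quad\text{under }\bP_t^\ep,\ t\le T.
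\end{align}

\begin{proof}[Proof of Theorem \ref{T:FK}]
Write $B^x=x+B$, and define
\[
v_{\ep,\ep'}=\bP_t^{\ep'}\Big[u_0(B^x_t)\exp\big(I^\flat_\ep(B^x)+I_\ep^\sharp(B^x)-S^\ep_t(B)\big)\Big].
\]
By \eqref{E:Split},
\begin{align}\label{E:uv}
u_\ep(t,x)=e^{-c_\ep t}\cZ_t^\ep\,e^{\zeta_\ep(t)}v_{\ep,\ep}.
\end{align}
Integrating out the noise, with $k$ independent paths $B^1,\dots,B^k$ started at $x$, gives
\begin{align}\label{E:vk}
\E\big[v_{\ep,\ep'}^k\big]=(\bP_t^{\ep'})^{\times k}\Big[\prod_iu_0(B^i_t)\exp\Big(\sum_{i<j}M(B^i,B^j)+\tfrac12\Var\sum_iI_\ep^\flat(B^i)\Big)\Big].
\end{align}
This is bounded uniformly in $\ep,\ep'$, by Proposition \ref{P:Mut}, \eqref{E:N2} and H\"older's inequality.

The mixed second moment of two such variables is given by the same formula with $k=2$ and different parameters for the two paths. Its exponent is approximable. For $M$ this is Proposition \ref{P:Mut}. For the covariances of $I^\flat$, use \eqref{E:Diff} and restrict to $h\ge1/n$ and $|\xi|\ge1/n$. The remainder is uniformly small in $L^1$, because
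\[
\bP^{\ep'}_t\Big[\big\|\nabla_h\big((e^{i\xi\cdot B^x}-1)1_{[0,t]}\big)\big\|_{L^2}^2\Big]\le C_x|\xi|^2(h\wedge1).
\]
By Theorem \ref{T:Path} and \eqref{E:Approx}, the mixed second moments have a single limit as all parameters tend to zero. Hence $v_{\ep,\ep'}$ is Cauchy in $L^2(\Omega)$ as $(\ep,\ep')\to0$. It therefore converges in every $L^q(\Omega)$, to a limit $v$ that does not depend on the mollifiers. By \eqref{E:uv}, $u_\ep(t,x)$ converges too.

For fixed $\ep$, the exponent in \eqref{E:vk} is a continuous functional of the paths. So the same second moment computation shows that, as $\ep'\to0$, $v_{\ep,\ep'}$ converges to the variable defined with $\bP_t$ in place of $\bP_t^{\ep'}$. Letting first $\ep'\to0$ and then $\ep\to0$ yields \eqref{E:FK}.

Finally, let $\inf u_0>0$. Then $\E v\ge\inf u_0$ by \eqref{E:vk}, so $u(t,x)$ is not almost surely zero. The Cameron-Martin shifts that add a bounded function $f$ to $\partial_tW$ form a dense subspace, since they include those with compact spectrum away from $\xi=0$. Such a shift multiplies $u_\ep(t,x)$, and hence $u(t,x)$, by a factor between $e^{-t\|f\|_\infty}$ and $e^{t\|f\|_\infty}$. The event $\{u(t,x)=0\}$ is thus invariant under these shifts, and it is null by the Gaussian zero-one law.
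\end{proof}

\subsection{Upper bound for self-similar noises}

\begin{theorem}\label{T:Up}
Assume \eqref{E:H2} and \eqref{E:H3}. For each $x\in\R^d$ there are $\overline C$ and $k_0$ such that
\[
\E\big[|u(t,x)|^k\big]\le\exp\big(\overline Ck\Lambda(kt^\gamma)\big)\qquad\text{for all }t\ge1\text{ and all integers }k\ge k_0.
\]
\end{theorem}

We may take $u_0\equiv1$. We first rescale the problem, in a form that also serves for the lower bound. If the path measures are built from $\kappa\mu$ with $0<\kappa\le1$, all preceding estimates hold with the same constants, since they used only upper bounds on the spectral measure. In what follows the path measures are those of $\kappa\mu$, while $M$, $X_\pi$, $Y_I$, $I^\flat_\ep$ and $\cN$ are still formed with $\mu$. For the partition $\pi$ of $[0,nt_0]$ into $n$ equal cells, and with all paths starting at $0$, put
\begin{align}\label{E:mk}
m_k(\kappa,n)=\lim_{\ep\to0}(\bP_\pi^\ep)^{\times k}\Big[\exp\kappa\Big(\sum_iX_\pi(B^i)+\sum_{i<j}M(B^i,B^j)+\tfrac12\Var\sum_iI_\ep^\flat(B^i)\Big)\Big].
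\end{align}

\begin{lemma}\label{L:Scale}
Let $\kappa=(t/(nt_0))^\gamma\le1$. Then $u(t,x)$ has the law of $e^{r+G}w$, where $r$ is a constant with $|r|\le Cn$, $w\ge0$ has moments $m_k(\kappa,n)$, and $G$ is centered Gaussian with $\Var G\le C\kappa n^{2H}+C_x\chi t^{2H}$.
\end{lemma}

\begin{proof}
Let $u^\kappa$ be the solution for $\kappa\mu$. By \eqref{E:Glue}, \eqref{E:uv} and \eqref{E:vk}, the variable $u^\kappa(nt_0,0)$ has the stated form, with $r=n\log z^\kappa(t_0)$ and $\Var G\le C\kappa n^{2H}$.

Put $\tau=t/(nt_0)$. Scaling in \eqref{E:ueps} and Theorem \ref{T:FK} show that $u(\tau s,0)$ has the law of $e^{r's}u^\kappa(s,0)$ for a constant $r'$. Take expectations at $s=t_0$. Both $\E u(\tau t_0,0)$ and $\E u^\kappa(t_0,0)$ lie in $[1/C,C]$. This follows from \eqref{E:uv}, the boundedness of $\log z$, the bounds $\E v\ge1$ and $\E v^2\le C$, and the inequality $(\E v)^2\le\E[e^\zeta v]\,\E[e^{-\zeta}v]$. Hence $|r'|\le C$.

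Finally, translation by $x$ preserves the law of the noise if $\chi=0$. If $\chi=1$, it does so up to adding $W(t,x)$, which has variance $C_xt^{2H}$.
\end{proof}

Put $\Theta(n)=1+\int_1^nh^{2H+2\alpha-2}\ud h$. We shall take $\lambda=kt^\gamma$ and $n=\lceil A\Lambda(\lambda)\rceil$ for a constant $A>0$. Since $\Lambda(\lambda)\ge k^{1/\gamma}t$, we have $\kappa\le1$ for large $k$. Checking the three cases in the definition of $\Lambda$, we find a constant $c_*>0$ such that
\begin{align}\label{E:Choice}
\kappa k\,\Theta(n)\to c_*A^{-\min(\gamma,1-\alpha)}\qquad\text{and}\qquad k\Var G=o(n)\qquad\text{as }\lambda\to\infty.
\end{align}
For the second relation, note that $kt^{2H}\le\lambda=o(\Lambda(\lambda))$ when $\chi=1$, that is, when $\alpha>0$.

\begin{proof}[Proof of Theorem \ref{T:Up}]
We show that $m_k(\kappa,n)\le e^{Ckn}$ whenever $\kappa k\Theta(n)$ is small enough. The theorem then follows from Lemma \ref{L:Scale}, from \eqref{E:Choice} with $A$ large, and from $\|e^Gw\|_{L^k}\le\|e^G\|_{L^{2k}}\|w\|_{L^{2k}}$.

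\paragraph{Step 1.} Put $Y'_I=\sup_{r,s\in I}|B_s-B_r|^2/|s-r|^b$ and $Y'=\sum_{I\in\pi}Y'_I$. The increment bound in Proposition \ref{P:QI} and chaining give $\|Y_I'\|_{\psi_1}\le C$. By the Cauchy-Schwarz inequality,
\[
\int_0^{nt_0-h}|\nabla_hB_s|^2\ud s\le C(h^b+h^2)Y',\qquad\sup_s|B_s|^2\le CnY'.
\]
Under \eqref{E:H3} we have $q^\flat(z)\le C\min(|z|^2,|z|^{2\alpha_+})$, where $\alpha_+=\max(\alpha,0)$. In \eqref{E:N}, use the first bound for $|s-r|\le1$. Elsewhere, use the second bound and Jensen's inequality. Since $n^{2H+2\alpha_+-1}\le C\Theta(n)$, we get
\[
\cN(B)\le CY'+C\Theta(n)n^{1-\alpha_+}(Y')^{\alpha_+}\le C\Theta(n)(n+Y').
\]

\paragraph{Step 2.} By Step 1 and Lemma \ref{L:Y}, the exponent in \eqref{E:mk} is at most
\[
\sum_{I\in\pi}\Big(C\kappa k\Theta(n)\sum_i\big(1+Y_I(B^i)+Y'_I(B^i)\big)+\kappa\sum_{i<j}M_{I,I}(B^i,B^j)\Big).
\]
The increments in different cells are independent. So it suffices to bound the exponential moment of one summand by $C^k$, uniformly in the starting points. Separate its two parts by the Cauchy-Schwarz inequality. The first part factorizes over $i$, and gives $C^k$ if $\kappa k\Theta(n)$ is small. For the second, split the pairs $i<j$ into $k$ families of disjoint pairs. H\"older's inequality and Proposition \ref{P:Mut} then give the bound
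\[
\sup_{x,y}\bQ_{t_0}\big[e^{2\kappa k|M(x+\phi,y+\psi)|}\big]^{k/2}\le C^k.\qedhere
\]
\end{proof}

\section{Lower bounds of moments}\label{S:Low}

We prove two lower bounds. The first matches Theorem \ref{T:Up}. The second shows that the normalized second moment blows up when $D$ is not summable.

\begin{theorem}\label{T:Low}
Assume \eqref{E:H2} and \eqref{E:H3}, with $\mu\ne0$ and $\inf u_0>0$. For each $x\in\R^d$ there are $\underline C>0$ and $k_0$ such that
\[
\E\big[u(t,x)^k\big]\ge\exp\big(\underline Ck\Lambda(kt^\gamma)\big)\qquad\text{for all }t\ge1\text{ and all integers }k\ge k_0.
\]
\end{theorem}

\begin{theorem}\label{T:Nec}
Assume \eqref{E:H1} and $\sum_KD(K)=\infty$, and let $u_0\equiv1$. If $t>0$ is small enough and $q>2$, then there are no constants $c_\ep$ for which $u_\ep(t,0)$ converges in $L^q(\Omega)$ to a nonzero limit, even along a subsequence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:Low}]
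Take $u_0\equiv1$. We show that for $k\ge2$, $\kappa\le1$ and large $n$,
\begin{align}\label{E:Lowm}
\log m_k(\kappa,n)\ge kn\big(c\,\kappa k\Theta(n)-C\big).
\end{align}
The theorem then follows from Lemma \ref{L:Scale}, from \eqref{E:Choice} with $A$ small, and from $\|w\|_{L^{\lfloor k/2\rfloor}}\le\|e^Gw\|_{L^k}\|e^{-G}\|_{L^k}$.

Choose a coordinate vector $e$ such that the cone $\mathcal C=\{|\xi\cdot e|\ge|\xi|/\sqrt d\}$ has positive $\mu$-measure. Define a path measure $\bT$ cell by cell. Given the past, draw the increments in the $j$-th cell from $\bP_{t_0}^\ep$ conditioned on
\[
|B_{jt_0}-jt_0e|\le\sqrt{t_0}.
\]
The center of this ball is within $2\sqrt{t_0}$ of the previous endpoint. If $t_0$ is small, each conditioning event therefore has probability at least $c>0$. This follows from \eqref{E:CF} and Fourier inversion, applied to a smooth bump function. Consequently the relative entropy of $\bT$ with respect to $\bP_\pi^\ep$ is at most $Cn$, and
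\[
\bT[|X_\pi|]\le Cn,\qquad\bT[|B_s-se|]\le C.
\]

Apply Jensen's inequality to \eqref{E:mk} under $\bT^{\times k}$. The mean of $M$ under $\bT\times\bT$ is nonnegative, since $M$ is a covariance. The variances of the individual $I^\flat_\ep(B^i)$ can be dropped. With $f_\xi(s)=\bT[e^{i\xi\cdot B_s}-1]1_{[0,nt_0]}(s)$, we obtain
\[
\log m_k(\kappa,n)\ge-Ckn+\kappa\binom k2\liminf_{\ep\to0}\int\hat\varrho_\ep^{\,2}\,\|\rho_{\ep_0}*f_\xi\|_\cH^2\,\mu^\flat(\ud\xi).
\]

For small $\ep$ and $s\in[1,nt_0-1]$, we have $|\rho_{\ep_0}*f_\xi(s)+1-e^{is\xi\cdot e}|\le C|\xi|$. Let $h_0$ be a large constant. If $h_0\le h\le nt_0/4$, $1\le s\le nt_0/2$, $\xi\in\mathcal C$ and $|\xi|\le1/h$, it follows that
\[
|\nabla_h(\rho_{\ep_0}*f_\xi)(s)|\ge ch|\xi|.
\]
By \eqref{E:H3}, $\int_{\mathcal C\cap\{|\xi|\le1/h\}}h^2|\xi|^2\mu(\ud\xi)=ch^{2\alpha}$. So for large $n$ the lower limit above is at least
\[
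cn\int_{h_0}^{nt_0/4}h^{2H+2\alpha-2}\ud h\ge cn\Theta(n).
\]
This proves \eqref{E:Lowm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Nec}]
If $u_\ep(t,0)$ had such a limit, then $e^{-\zeta_\ep(t)}u_\ep(t,0)$ would converge in $L^2(\Omega)$ to a nonnegative, nonzero limit. By \eqref{E:uv}, the ratio $\E[v^2_{\ep,\ep}]/(\E v_{\ep,\ep})^2$ would stay bounded. We show that it tends to infinity.

Let $\widetilde\bP$ be $\bP^\ep_t$ weighted by $\exp(\frac12\Var I^\flat_\ep)$ and normalized. Conditioning $v_{\ep,\ep}$ on the high-frequency noise shows that the ratio is at least $(\widetilde\bP\times\widetilde\bP)[e^M]$. All powers of $M$ are positive definite kernels. Hence the ratio is at least
\begin{align}\label{E:Chaos}
\tfrac12(\widetilde\bP\times\widetilde\bP)[M^2]=\tfrac12\iint\big\|(\rho_{\ep_0}\otimes\rho_{\ep_0})*G_{\xi,\xi'}\big\|^2_{\cH\otimes\cH}\,\nu(\ud\xi)\nu(\ud\xi'),
\end{align}
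where $G_{\xi,\xi'}(s,r)=\widetilde\bP[e^{i\xi\cdot B_s-i\xi'\cdot B_r}]1_{[0,t]^2}(s,r)$. Use \eqref{E:N2}, which needs only \eqref{E:H1}, then Proposition \ref{P:QI} with cuts at $r$ and $s$, and finally \eqref{E:CF}. This gives
\[
\big|G_{\xi,\xi'}(s,r)-e^{-|\xi|^2|s-r|/2}\big|\le Ct^\vartheta+C|\xi-\xi'|\sqrt r.
\]
For small $t$, the right side is at most $1/20$ on $(0,\tau)^2$, where $\tau=\min(t,c|\xi-\xi'|^{-2})$.

Let $\xi,\xi'\in\cA_K$ with $\tau\ge10K^{-2}$. At $s=r$ and $h=h'\ge K^{-2}$, the mixed difference $\nabla_h\otimes\nabla_{h'}$ of $e^{-|\xi|^2|s-r|/2}$ equals $2-2e^{-|\xi|^2h/2}>3/4$. It therefore exceeds $1/2$ on the set
\[
K^{-2}<s<\tau/2,\qquad K^{-2}\le h\le2K^{-2},\qquad|r-s|+|h'-h|\le cK^{-2}.
\]
On this set, the mixed difference of the mollified $G_{\xi,\xi'}$ has modulus at least $1/4$ for small $\ep$. So the lower limit of the squared norm in \eqref{E:Chaos} is at least
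\[
c\tau K^{2-8H}\ge\frac{c_tK^{2-8H}}{1+|\xi-\xi'|^2}.
\]

The pairs with $\tau<10K^{-2}$ contribute at most $C_tK^{-8H}\mu(\cA_K)^2\le C_tK^{-4\vartheta}$ to $D(K)$, and this is summable. Since $\sum_KD(K)=\infty$, Fatou's lemma shows that \eqref{E:Chaos} tends to infinity.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $V=\sum_\xi f_\xi e^{i\xi\cdot x}$ be a potential on $[0,1]$, and put $v(s)=\sum_\xi|f_\xi(s)|(1+|\xi|)^{-\sigma}$, so that $\|V\|=\|v\|_{L^p}$. Define
\[
U(r,s)=e^{-(s-r)|\theta|^2/2}\,\Phi_{\bW_{s-r}}\big(V(r+\cdot,\cdot),\theta\big).
\]
For $L\ge2$, let $\tau=1/L$, and let $\sm$ be the Fourier multiplier $\sm(\xi)=\min(1+|\xi|,\sqrt L)$. Put
\[
g_i^-=\|U(0,(i-1)\tau)\,\sm\|,\qquad g_i^+=\|\sm\,U(i\tau,1)\|.
\]

\begin{lemma}\label{L:Heat}
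With $C$ independent of $L$, $V$ and $\theta$,
\[
\|U(r,s)\|\le Ce^{C\|V\|^p},\qquad\tau\sum_{i=1}^L(g_i^\pm)^2\le C(\log L)\,e^{C\|V\|^p}.
\]
\end{lemma}

\begin{proof}
By the Duhamel series, the entries of $U$ are dominated by those obtained with $\theta=0$ and with $|f_\xi|$ in place of $f_\xi$. So assume that $\theta=0$ and $f_\xi\ge0$.

Let $\sw$ be the multiplier $(1+|\xi|)^\sigma$, and let $P_s=e^{s\Delta/2}$. Entrywise, $V(s)\le\sw\widehat V(s)+\widehat V(s)\sw$, where $\widehat V$ has coefficients $f_\xi/\sw(\xi)$ and operator norm $v(s)$. Put $N_0(r)=\|U(r,1)\|$ and $N_1(r)=\|\sw U(r,1)\|$. For a nonnegative multiplier $\mathsf a$, Duhamel's formula gives
\begin{align}\label{E:Duh}
\|\mathsf aU(r,1)\|\le\|\mathsf aP_{1-r}\|+\int_r^1v(s)\Big(\|\mathsf aP_{s-r}\sw\|N_0(s)+\|\mathsf aP_{s-r}\|N_1(s)\Big)\ud s.
\end{align}

First take $\mathsf a=1$ and $\mathsf a=\sw$. On $(0,1)$ we have $\|\sw P_s\|\le Cs^{-\sigma/2}\in L^{p'}$ and $\|\sw^2P_s\|\le Cs^{-\sigma}\in L^{p'/2}$. The quantity $n(r)=\|N_0\|_{L^\infty(r,1)}+\|N_1\|_{L^{p'}(r,1)}$ is finite because $V$ is a finite sum with bounded coefficients. By Young's inequality,
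\[
n(r)\le C+C\big(\|vN_0\|_{L^p(r,1)}+\|vN_1\|_{L^1(r,1)}\big).
\]
Choose points $1=r_0>\dots>r_J=0$, with $J\le1+C'\|V\|^p$, such that $C\|v\|_{L^p(r_j,r_{j-1})}\le1/2$ for each $j$. Then $n(r_j)\le C+\frac12\sum_{i=1}^jn(r_i)$. Hence $n(0)\le C2^J\le Ce^{C\|V\|^p}$. The same argument works with any terminal time, which proves the first bound.

Next take $\mathsf a=\sm$, for which $\|\sm P_s\|\le C(s+\tau)^{-1/2}$ and $\|\sm P_s\sw\|\le C(s+\tau)^{-1/2}s^{-\sigma/2}$. With $I_j=[(j-1)\tau,j\tau]$, \eqref{E:Duh} and H\"older's inequality give
\[
\sqrt\tau\,g_i^+\le\frac C{\sqrt{L-i+1}}+Cn(0)\,\tau^{1/p'-\sigma/2}\sum_{j>i}\frac{\|v\|_{L^p(I_j)}}{(j-i)^{(1+\sigma)/2}}+C\sum_{j>i}\frac{\|vN_1\|_{L^1(I_j)}}{\sqrt{j-i}}.
\]
Take $\ell^2$ norms in $i$, using Young's inequality for sums. The first and third terms give at most $C(1+n(0)\|V\|)\sqrt{\log L}$. For $1/q=1/2+1/p'$, the sequence $(j^{-(1+\sigma)/2})_{j\le L}$ has $\ell^q$ norm at most $CL^{1/p'-\sigma/2}$. So the second term gives at most $Cn(0)\|V\|$.

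For $g_i^-$, repeat the argument with $U(0,r)=P_r+\int_0^rU(0,s)V(s)P_{r-s}\ud s$ and with all multipliers on the right.
\end{proof}

\begin{lemma}\label{L:Ex}
For the noises of Remark \ref{R:Ex}, condition \eqref{E:H2} holds in the stated ranges of existence, and $\inf_KD(K)>0$ in the remaining cases.
\end{lemma}

\begin{proof}
In (a) and (b), $\mu(\ud\xi)=c|\xi|^{-d-2\alpha}\ud\xi$. So $D(K)$ is comparable to $K^{1-4\gamma}$ if $d=1$, to $K^{-4\gamma}\log(2K)$ if $d=2$, and to $K^{-4\gamma}$ if $d\ge3$.

In (c), $\mu$ is a multiple of the product of the measures $\mu_i=|y|^{2a_i-1}\ud y$, where $a_i=1-H_i$. For $1\le r\le4K$,
\[
\mu_i^{\times2}\big(|y|,|y'|\le2K,\ |y-y'|\le r\big)\le Cr^{4a_i}\sum_{1\le n\le4K/r}n^{4a_i-2}\le CK^{4a_i}(r/K)^{4a_i\wedge1}\log(2K).
\]
Every $\xi\in\cA_K$ has a coordinate $j$ with $|\xi_j|\ge K/\sqrt d$, and for this coordinate the bound improves to $CK^{4a_j}r/K$. Summing over dyadic $r$, we get
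\begin{align*}
D(K)&\le C\log^d(2K)\,K^{-4\gamma}\max_j\max_{1\le r\le4K}(r/K)^{-1+\sum_{i\ne j}(4a_i\wedge1)}\\
&\le C\log^d(2K)\max\Big(K^{-4\gamma},\ \max_jK^{1-8H+4a_j}\Big).
\end{align*}
Conversely, restrict to $|\xi_j-\xi_j'|\le1$, with all other coordinates in $[0,1]$. This gives $D(K)\ge cK^{1-8H+4a_j}$. Finally, $1-8H+4a_j<0$ is equivalent to $2H+H_j>5/4$.
\end{proof}

\end{document}
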